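# The Gaussian Z-Interference Channel at High Interference Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weighted sum capacity of the weak Gaussian Z-interference channel is established whenever the interference-to-noise ratio exceeds an explicit threshold that depends only on the cross gain and the weight. It is achieved by Costa's noiseberg scheme, which combines Gaussian superposition coding with power control. As a consequence, at high interference power the capacity region is determined exactly outside a shrinking neighborhood of Sato's corner point, and its slope at Costa's corner point is found. These results hold for every power of the interfered user, including low powers at which time sharing is necessary. The converse rests on a new entropy inequality, proved by optimal transport and a doubling argument. The remaining part of the boundary is left open.

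## I. Introduction

Ann is talking to Ben while Carl is talking to Dora. Ben hears only Ann, but Dora hears Ann as well as Carl. Ann can help Dora by speaking softly, by making part of her message simple enough for Dora to decode and remove, or by taking turns with Carl. The problem is to determine whether any code does better than a combination of these three devices.

With Gaussian noise and a weak cross link, this is the Gaussian Z-interference channel. The two corner points of its capacity region are known, one from the work of Sato and Costa [1], [2] and the other from that of Polyanskiy and Wu [3]. The Han–Kobayashi scheme [4] is within half a bit of capacity [5]. Costa combined the three devices in his noiseberg scheme [6], which exhausts the Han–Kobayashi region with Gaussian inputs [7]. As far as we know, the published outer bounds [8], [9] do not meet it at any point between the corners. Its optimality cannot be taken for granted. Non-Gaussian inputs can beat Gaussian ones when the powers are held fixed [10], and on the two-sided channel they can do so even under power control [11].

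We show that the noiseberg scheme is exactly optimal on most of the boundary when the interference is strong compared with the noise. The next section gives the definitions and states the results. The proofs follow in Sections III and IV, and three lemmas are proved in the Appendix.

## II. Definitions and main results

Consider the channel
$$Y_1=X_1+Z_1,\qquad Y_2=aX_1+X_2+Z_2,$$
where $0<a<1$, the noise is standard Gaussian, and the average power constraints are $P_1,P_2>0$. Codes, achievable rates, and the capacity region $\mathscr C$ are defined as in [12], under average probability of error. Logarithms are natural. We write
$$\nu=1-a^2,\qquad S=a^2P_1,\qquad \mathsf C(x)=\tfrac12\log(1+x),\qquad \ell(r)=r-1-\log r .$$
Thus $S$ is the interference-to-noise ratio. For $u>0$, let $C_u$ be the maximum of $R_1+(1+u)R_2$ over $\mathscr C$, and put $\mu=\min\{u,\nu\}$.

A *state* is a triple $(\kappa,L,z)$ with $\kappa\ge1$, $L\ge0$, and $z\ge\kappa+L$. In this state sender 2 uses a Gaussian codebook of power $L$. Sender 1 superposes a common and a private Gaussian codeword, which reach receiver 2 with powers $z-\kappa-L$ and $\kappa-1$. Both receivers first decode and subtract the common codeword. This achieves
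$$R_1=\tfrac12\log\frac{z}{\kappa+L}+\tfrac12\log\frac{\kappa-\nu}{a^2},\qquad R_2=\mathsf C(L/\kappa),$$
so that
$$R_1+(1+u)R_2=\tfrac12\log\frac z{a^2}+f(\kappa,L),\qquad f(\kappa,L)=\frac u2\log\Big(1+\frac L\kappa\Big)+\frac12\log\Big(1-\frac\nu\kappa\Big).\tag{1}$$
The *noiseberg region* $\mathscr G\subseteq\mathscr C$ is the closure of the set of rate pairs achieved by time sharing among states subject to $\mathsf E(z-L)\le1+S$ and $\mathsf EL\le P_2$.

### A. Capacity at high interference power

For $\lambda,\zeta>0$, define
$$G(\lambda,\zeta)=\max\Big\{-\frac{\nu}{2\zeta},\ \max_{1\le\kappa\le S,\ L\ge0}\big[f(\kappa,L)-\lambda L\big]\Big\},$$
$$D(\lambda,\zeta)=\frac12\log\frac{\zeta}{a^2}+\frac{1+S+P_2-\zeta}{2\zeta}+\lambda P_2+G(\lambda,\zeta).$$

**Theorem 1.** If $S\ge75\nu/\mu^2$, then
$$C_u=\min_{\lambda,\zeta>0}D(\lambda,\zeta),$$
and $C_u$ is attained in $\mathscr G$.

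The proof is given in Subsections III-A and III-B. The threshold does not involve $P_2$. When $P_2$ is small, the optimal scheme keeps sender 2 silent part of the time and lets sender 1 use all of its power for the private message during that time.

**Corollary 1.** If $S\ge75/\nu$, then $\mathscr C$ and $\mathscr G$ coincide on the set
$$R_2\ge\mathsf C\Big(P_2\sqrt{75/(\nu S)}\Big).$$

For fixed $a$ and $P_2$, the excluded range of $R_2$ has length $O(S^{-1/2})$.

Next we consider Costa's corner point $\big(\mathsf C(S/(1+P_2)),\mathsf C(P_2)\big)$. The slope of the Gaussian Han–Kobayashi region there was computed in [13]. The slope of the capacity region is listed as open in [10].

**Corollary 2.** If $S\ge75/\nu$, then Costa's corner point achieves $C_u$ if and only if
$$u\ge\max\left\{\frac{\nu(1+P_2)}{a^2P_2},\ \frac{\log(1/a^2)-\nu/(1+S+P_2)}{\log(1+P_2)-P_2/(1+P_2)}\right\}.\tag{2}$$

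*Example 1.* Let $a^2=1/2$, $S=10^4$, and $P_2=1$, so that $R_2\le0.347$. Corollary 1 gives the capacity region for all $R_2\ge0.058$. The two terms in (2) are $2$ and approximately $3.59$. Since the second is larger, the boundary leaves Costa's corner point by time sharing.

*Remark 1.* The results also hold for the two-sided channel with $Y_1=X_1+bX_2+Z_1$ and $ab\ge1$. Revealing $X_2$ to receiver 1 gives the converse. For achievability, receiver 1 decodes the common codeword and $X_2$ jointly. In $aY_1$ it sees both at least as strongly as receiver 2 does, and in less noise.

*Remark 2.* We do not determine the whole capacity region. The weights $u<\sqrt{75\nu/S}$, which belong to the part of the boundary near Sato's corner point, are not covered. Neither are channels with $S<75/\nu$. The constant 75 has not been optimized.

### B. An entropy inequality for independent inputs

The converse follows from an inequality that holds in every dimension.

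**Theorem 2.** Let $u>0$, $0<\nu<1$, $\zeta\ge75\nu/\mu^2$, and $0<\lambda\le u^2/(10\nu)$. Let $G\ge-\nu/(2\zeta)$ satisfy $G\ge f(\kappa,L)-\lambda L$ for all $1\le\kappa\le4\nu/\mu$ and $L\ge0$. Let $T,X\in\mathbb R^n$ have zero mean and take finitely many values, and put
$$W=T+Z',\qquad V=W+Z'',\qquad Y=V+X,$$
where $Z'\sim\mathcal N(0,(1-\nu)I)$, $Z''\sim\mathcal N(0,\nu I)$, and $T,X,Z',Z''$ are independent. Then
$$h(W)+(1+u)\big(h(Y)-h(V)\big)-\frac{\mathsf E|Y|^2}{2\zeta}-\lambda\,\mathsf E|X|^2\le n\Big(G+\tfrac12\log2\pi\zeta\Big).$$

*Remark 3.* Costa, Nair, Ng, and Wang [14] conjectured a related inequality under a covariance constraint on $X$, and Liu [10] disproved it. Here the power of $X$ carries a price instead, which allows time sharing.

The proof, in Section IV, has two ingredients. The first is a transport bound that uses only $\mathsf E[X|V]=0$. This hypothesis allows the directions in which $X$ is silent to depend on $V$, which is impossible for independent inputs. The second is a doubling step that recovers enough independence to exclude this possibility.

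## III. Proofs for the capacity results

### A. Achievability proof of Theorem 1

The function $D$ is convex in $(\lambda,1/\zeta)$ and tends to infinity at the boundary of the positive quadrant and at infinity. Fix a minimizer $(\lambda,\zeta)$ and write $G=G(\lambda,\zeta)$.

Since $G$ is a maximum of affine functions of $(\lambda,1/\zeta)$, the optimality condition provides a finitely supported distribution on the terms that attain it. Let $p$ be the probability of the term $-\nu/(2\zeta)$, to which we assign $L=0$. The remaining probability lies on maximizing pairs $(\kappa,L)$, and
$$\mathsf EL=P_2,\qquad \zeta+\nu p=1+S+P_2.\tag{3}$$
In particular $\zeta>S$.

Put $\sigma=u/(2\lambda)$. For given $\kappa$ the maximizing $L$ is $(\sigma-\kappa)^+$, and
$$\max_{L\ge0}\big[f(\kappa,L)-\lambda L\big]=\frac u2\,\ell\big(\min\{\kappa/\sigma,1\}\big)+\frac12\log\Big(1-\frac\nu\kappa\Big).\tag{4}$$
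We claim that $\sigma\le\zeta$. If $p=0$, then $\sigma\le\mathsf E(\kappa+L)\le S+P_2<\zeta$. If $p>0$, then $G<0$. In this case $\sigma\le S$, because otherwise (4) at $\kappa=S/4$ would exceed $0.3u-3\nu/S>0$.

Hence $(\kappa,L,\zeta)$ is a state for every maximizing pair. Use these states with their probabilities, and use the state $(\zeta+\nu,0,\zeta+\nu)$ with probability $p$. By (3), the power constraints hold. By (1), the weighted sum rate is
$$\frac12\log\frac\zeta{a^2}+G+\lambda P_2+\frac{\nu p}{2\zeta}=D(\lambda,\zeta).$$

### B. Converse of Theorem 1

We apply Theorem 2 with the same $\lambda,\zeta,G$. Since $\zeta>S\ge4\nu/\mu$, it remains to check that $\lambda\le u^2/(10\nu)$, that is, $u\sigma\ge5\nu$.

By (3), some maximizing pair has $r=\kappa/\sigma<1$. If $\kappa>\zeta/6$, then $u\sigma>uS/6>5\nu$. Otherwise (4) and $G\ge-\nu/(2\zeta)$ give
$$u\sigma\, r\ell(r)=u\kappa\,\ell(r)\ge\nu(1-\kappa/\zeta)\ge5\nu/6 .$$
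At the maximum of $r\ell(r)$ on $(0,1)$ we have $\log r=2r-2$. Hence $r<0.21$ and $r\ell(r)=r(1-r)<1/6$ there. This gives $u\sigma\ge5\nu$.

Now consider a sequence of codes with vanishing probability of error. Let $T=a(X_1^n-\mathsf EX_1^n)$ and $X=X_2^n-\mathsf EX_2^n$. Fano's inequality yields
$$nR_1\le h(W)-\tfrac n2\log(2\pi ea^2)+o(n),\qquad nR_2\le h(Y)-h(V)+o(n).$$
Moreover $\mathsf E|X|^2\le nP_2$ and $\mathsf E|Y|^2\le n(1+S+P_2)$. Theorem 2 therefore gives $R_1+(1+u)R_2\le D(\lambda,\zeta)$. ∎

### C. Proof of Corollary 1

Let $u_0=\sqrt{75\nu/S}\le\nu$. Theorem 1 applies to every $u\ge u_0$.

Take $u=u_0$ in Subsection III-A. Every maximizing pair with $L>0$ has $\kappa\ge\nu/u_0$. This is clear if $\kappa=S$, and otherwise it follows from $\partial f/\partial\kappa\le0$. By concavity, the optimal point has $R_2\le\mathsf C(P_2u_0/\nu)$.

Every boundary point of $\mathscr G$ with a larger $R_2<\mathsf C(P_2)$ has a supporting line of weight $u\ge u_0$. By Theorem 1 this line also supports $\mathscr C$. The endpoint $R_2=\mathsf C(P_2)$ follows by continuity. ∎

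### D. Proof of Corollary 2

Put $\sigma=1+P_2$, $\zeta=\sigma+S$, and $\lambda=u/(2\sigma)$, and denote (4) by $g(\kappa)$. The corner point is achieved by the state $(1,P_2,\zeta)$. The two conditions in (2) are $g'(1)\le0$ and $g(1)\ge-\nu/(2\zeta)$.

Suppose both hold. Then $u>\nu$, so Theorem 1 applies. On $[1,\sigma]$, the derivative $g'$ has the sign of the convex function $\nu-u(1-\kappa/\sigma)(\kappa-\nu)$. Thus $g$ first decreases and then increases on this interval. On $[\sigma,\zeta]$ we have $g\le-\nu/(2\zeta)$. Hence $G(\lambda,\zeta)=g(1)$, and $D(\lambda,\zeta)$ equals the weighted sum rate of the corner point.

If $g'(1)>0$, a small increase of $\kappa$ improves the weighted sum rate. If $g(1)<-\nu/(2\zeta)$, put $z=\zeta-\nu p$. Use the state $(z+\nu,0,z+\nu)$ with probability $p$ and the state $(1,P_2/(1-p),z)$ otherwise. At $p=0$ the weighted sum rate has derivative $-\nu/(2\zeta)-g(1)>0$. ∎

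## IV. Proof of the entropy inequality

Write $m=\sqrt\lambda$. Scalar functions act on symmetric matrices through their eigenvalues, and $\|\cdot\|$ is the Hilbert–Schmidt norm. We use the following standard fact, obtained by expanding in the two eigenbases. If $\sum_kf_k(x)g_k(y)\ge0$ for all eigenvalues $x$ of $A$ and $y$ of $A'$, then $\sum_k\operatorname{tr}f_k(A)g_k(A')\ge0$.

### A. Two lemmas

Let $\omega>0$ be continuous and $s$ be continuous and piecewise linear on $[0,\infty)$. Define
$$\Lambda(t)=u\,\ell(\omega(t))-2m^2t,\qquad \theta(t)=ut\,\omega(t)-m^2t^2+s(t)^2 .$$
We call $(\omega,s)$ *admissible* if $\theta\ge0$, if $\omega$ and $s-mt$ are constant for large $t$, and if
$$u\,\omega(t)-m^2t+\int_0^ts'(r)^2\,dr\quad\text{is nonincreasing.}\tag{5}$$

Let $\mathcal P$ be the class of probability densities $e^{-|v|^2/4}(c_0+g(v))$, where $c_0>0$ and $g\ge0$ is a Schwartz function. For $p\in\mathcal P$, the matrix $-\nabla^2\log p$ is bounded.

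**Lemma 1 (transport bound).** Let $X$ take finitely many values, let $\mathsf E[X|V]=0$, and let the density of $V$ given each value of $X$ belong to $\mathcal P$. Put $Y=V+X$ and $H=-\nabla^2\log p(V)$, where $p$ is the density of $V$. Let $\hat H$ be a bounded random symmetric matrix with $\mathsf E[\hat H|V]\succeq H$. Then, for every admissible pair and every symmetric matrix $K$,
$$u\big(h(Y)-h(V)\big)-m^2\mathsf E|X|^2\le\mathsf E|KV|^2+\mathsf E\sup_{\tau\succ0}\operatorname{tr}\big[\Lambda(\tau)+\theta(\tau)\hat H-2Ks(\tau)\big].$$

The proof is given in Appendix A.

To choose the admissible pair, we need some notation. Let
$$B(j)=-\tfrac12\log(1-\nu j),\qquad B^*(\theta)=\max_{j\le1}\,[\theta j-B(j)].$$
The function $B^*$ is continuously differentiable on $(0,\infty)$. On $(0,B'(1)]$ it equals $\frac12\ell(2\theta/\nu)$, with second derivative $1/(2\theta^2)$, and beyond this interval it is affine. Put
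$$d=\frac\nu\zeta,\qquad\theta_0=\frac\nu2(1+d),\qquad\theta_1=\frac\nu2\Big(1+\frac\mu3\Big),\qquad b^2=d(1+d),\qquad c=\frac{(\theta_1-\theta_0)^2}{4\theta_1^2}.$$
Since $d\le\mu^2/75$, we have $\theta_0<\theta_1<B'(1)$ and
$$b^2\le0.0136\mu^2<0.0144\mu^2\le c.\tag{6}$$
Define
$$\alpha(\theta)=\min\Big\{1,\frac{(\theta_1-\theta)^+}{\theta_1-\theta_0}\Big\},\qquad\beta(\gamma)=-\tfrac12\log(1-\gamma^2),\qquad F(x)=\max_{|\gamma|<1}\,[bx\gamma-\beta(\gamma)].$$
For $x\ge0$, denote the maximizer by $\gamma(x)\in[0,1)$. Then $F'=b\gamma$ and $F(0)=F'(0)=0$. Since $\beta''\ge1$, we also have $F''\le b^2\le c$.

**Lemma 2.** Under the hypotheses of Theorem 2, there is an admissible pair such that, for all $t\ge0$,
$$s(t)\ge\sqrt{\theta_0}\,\alpha(\theta(t)),\qquad\theta(t)\ge\theta_0,\qquad\Lambda(t)+B^*(\theta(t))\le G+F\big(\alpha(\theta(t))\big).$$

The proof is given in Appendix C.

We also need two scalar inequalities:
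$$B^*(\theta)-\theta j+B(j)\ge c\,\big(\alpha(\theta)-\alpha(B'(j))\big)^2\qquad(\theta>0,\ j\le1),\tag{7}$$
$$F(x)-b\gamma(y)x+\beta(\gamma(y))\le\tfrac c2(x-y)^2\qquad(x,y\ge0).\tag{8}$$
The left side of (7) is the Taylor remainder of $B^*$ at $\theta$ about the point $B'(j)$, and $(B^*)''\ge1/(2\theta_1^2)$ on $[\theta_0,\theta_1]$. The left side of (8) is the Taylor remainder of $F$ at $x$ about $y$.

### B. Proof of Theorem 2

Replace $T$, with probability $\varepsilon$, by a standard Gaussian vector. All terms in the theorem converge as $\varepsilon\to0$, so we may assume that $V$ has a density $p\in\mathcal P$. Put $H(v)=-\nabla^2\log p(v)$.

*Bounding $h(W)$.* The Gaussian posterior covariance formula gives $\operatorname{Cov}(T|V)=I-H(V)$ and $\operatorname{Cov}(W|V)=\nu I-\nu^2H(V)$. Thus $H\preceq I$, and the maximum entropy bound gives
$$h(W)-h(V)=h(W|V)-h(Z'')\le-\mathsf E\operatorname{tr}B(H(V)).\tag{9}$$

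*Doubling.* As in [15], [16], take independent copies $(V^{(1)},X^{(1)})$ and $(V^{(2)},X^{(2)})$ of $(V,X)$. Put $V_\pm=(V^{(1)}\pm V^{(2)})/\sqrt2$, and define $X_\pm$ and $Y_\pm$ likewise. Expanding $h(Y_+,V_-)$ in two ways, as in the Csiszár sum identity [12], we obtain
$$2\big(h(Y)-h(V)\big)=\big[h(Y_+|V_-)-h(V_+|V_-)\big]+\big[h(Y_-|Y_+)-h(V_-|Y_+)\big].\tag{10}$$
Let $H_i=H(V^{(i)})$ and $\hat H=(H_1+H_2)/2$. Lemma 1 applies to both brackets with this $\hat H$.

1. Given $V_-=v$, the density of $V_+$ at $x$ is proportional to $p\big(\frac{x+v}{\sqrt2}\big)p\big(\frac{x-v}{\sqrt2}\big)$. It belongs to $\mathcal P$, and the Hessian of its negative logarithm is $\hat H$. The increment $X_+$ is independent of $(V_+,V_-)$ and has zero mean.

2. Given $(Y_+,X_+,X_-)$, the density of $V_-$ has the same form, since $V_+=Y_+-X_+$. Given only $Y_+$, or only $(Y_+,X_-)$, it is a finite mixture of such densities and lies in $\mathcal P$. The Hessian of the negative logarithm of a mixture is at most the posterior average of those of its components. Given $Y_+$, this average is $\mathsf E[\hat H|V_-,Y_+]$. Finally, exchanging $X^{(1)}$ and $X^{(2)}$ changes the sign of $X_-$ and preserves $(V_-,Y_+)$. Hence $\mathsf E[X_-|V_-,Y_+]=0$.

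Averaging over the conditioning variables and using (10) gives
$$u\big(h(Y)-h(V)\big)-\lambda\mathsf E|X|^2\le\mathsf E|KV|^2+\mathsf E\sup_{\tau\succ0}\operatorname{tr}\big[\Lambda(\tau)+\theta(\tau)\hat H-2Ks(\tau)\big].\tag{11}$$

*Using the independence of $H_1$ and $H_2$.* Take the pair of Lemma 2, and set
$$A_i=\alpha(B'(H_i)),\qquad\bar A=\mathsf EA_1,\qquad M=\gamma(\bar A),\qquad K=M/\sqrt{2\zeta}.$$
Fix $\tau\succ0$ and write $N=\alpha(\theta(\tau))$. Since $K\succeq0$ and $b^2=2\theta_0/\zeta$, Lemma 2 gives $2\operatorname{tr}Ks(\tau)\ge b\operatorname{tr}MN$. Applying (7), Lemma 2, and (8) in turn,
$$\begin{aligned}
&\operatorname{tr}\big[\Lambda(\tau)+\theta(\tau)\hat H-2Ks(\tau)\big]-\tfrac12\operatorname{tr}\big[B(H_1)+B(H_2)\big]\\
&\quad\le nG+\operatorname{tr}\big[F(N)-bMN\big]-\tfrac c2\big(\|N-A_1\|^2+\|N-A_2\|^2\big)\\
&\quad\le nG-\operatorname{tr}\beta(M)+\tfrac c2\big(\|N-\bar A\|^2-\|N-A_1\|^2-\|N-A_2\|^2\big)\\
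&\quad\le nG-\operatorname{tr}\beta(M)+c\operatorname{tr}\big[(A_1-\bar A)(A_2-\bar A)\big].
\end{aligned}$$
The last step discards the term $-\frac c2\|N+\bar A-A_1-A_2\|^2$. The final expression does not depend on $\tau$. Its last term has mean zero, because $A_1$ and $A_2$ are independent. Together with (9) and (11), this yields
$$u\big(h(Y)-h(V)\big)+h(W)-h(V)-\lambda\mathsf E|X|^2\le nG-\operatorname{tr}\beta(M)+\frac{\mathsf E|MV|^2}{2\zeta}.$$

*Conclusion of the proof.* Comparing $Y$ with the centered Gaussian of covariance $\zeta(I-M^2)^{-1}$ gives
$$h(Y)\le\frac n2\log2\pi\zeta+\operatorname{tr}\beta(M)+\frac{\mathsf E|Y|^2-\mathsf E|MY|^2}{2\zeta}.$$
Adding the last two inequalities and using $\mathsf E|MV|^2\le\mathsf E|MY|^2$ proves the theorem. ∎

## Appendix

### A. Proof of Lemma 1

We use a version, for a pair of distributions, of the moment measure theorem [17]. It is proved in Appendix B.

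**Lemma 3.** Let $V,Y$ be as in Lemma 1, and let $\eta>0$. There are smooth convex functions $\varphi,\psi$, whose gradients are diffeomorphisms of $\mathbb R^n$, with the following properties. The function $\rho=e^{-U}$, where $U(\xi)=\psi(\xi)-\varphi(\xi)+\eta|\xi|^2/2$, is a probability density. If $\Xi\sim\rho$, then
$$\nabla\varphi(\Xi)\sim V,\qquad\nabla\psi(\Xi)\sim Y,\qquad\eta\,\mathsf E|\Xi|^2\le n,\qquad\mathsf E\|\nabla^2\varphi(\Xi)\|^2<\infty .$$

Identify $V$ with $\nabla\varphi(\Xi)$, and regard
$$\tau=\nabla^2\varphi(\Xi),\qquad\Delta=\nabla U(\Xi)=\nabla\psi(\Xi)+\eta\Xi-V$$
as smooth functions of $V$. Both are square integrable.

Let $w=-\nabla\log p$, which grows at most linearly. For a vector field $\chi$, put $\delta\chi=\chi\cdot w-\operatorname{div}\chi$. Then $\mathsf E[\phi\,\delta\chi]=\mathsf E[\nabla\phi\cdot\chi]$ for smooth compactly supported $\phi$. For a scalar function $g$, let $\delta_g$ be the vector obtained by applying $\delta$ to each column of $g(\tau)$.

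Integration by parts against $\rho$ gives $\mathsf E[\Delta\cdot\chi(V)]=\mathsf E\operatorname{tr}(\tau\nabla\chi)$ for compactly supported $\chi$. Hence
$$\Delta=\delta_{\mathrm{id}} .$$
This is the analogue of Fathi's Stein kernel identity [18].

*An integration by parts formula.* Call $g$ *tame* if it is smooth, has a bounded derivative, and is a bounded function plus a multiple of the identity.

At a given point, work in an eigenbasis of $\tau$, with eigenvalues $\tau_i$. Since $\tau^{-1}$ is the Hessian of the Legendre transform $\varphi^*$, the tensor $\Gamma_{ijl}=\partial_i(\tau^{-1})_{jl}$ is symmetric in all indices; compare [19]. Writing $g[x,y]$ for the divided difference, we have
$$\partial_i\,g(\tau)_{jl}=-g[\tau_j,\tau_l]\,\tau_j\tau_l\,\Gamma_{ijl}.$$
Therefore
$$Q(g,k):=\sum_{i,j,l}\partial_ig(\tau)_{jl}\,\partial_jk(\tau)_{il}=\sum_{i,j,l}g[\tau_j,\tau_l]\,k[\tau_i,\tau_l]\;\tau_i\tau_j\tau_l^2\,\Gamma_{ijl}^2 .\tag{12}$$
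We claim that, for tame $g$ and $k$, the fields $\delta_g,\delta_k$ are square integrable and
$$\mathsf E[\delta_g\cdot\delta_k]=\mathsf E\operatorname{tr}\big[g(\tau)Hk(\tau)\big]+\mathsf EQ(g,k).\tag{13}$$

For any two vector fields, direct differentiation gives
$$\delta\chi\,\delta\chi'=\chi^{\mathsf T}H\chi'+\sum_{i,j}\partial_i\chi_j\,\partial_j\chi'_i+\delta\big((\delta\chi')\chi+(\chi\cdot\nabla)\chi'\big).$$
Summing over columns gives the integrand of (13) with an additional term $\delta\Theta$, where
$$\Theta_j=(g(\tau)\delta_k)_j+\sum_lg(\tau_l)\,\partial_lk(\tau)_{jl}.$$
Let $Q_0=Q(\mathrm{id},\mathrm{id})$. Its terms are nonnegative and include $(\tau_j\tau_l\Gamma_{llj})^2$. Thus $|\partial_lk(\tau)_{jl}|\le C\sqrt{Q_0}$, and
$$|\Theta|\le C(1+\|\tau\|)\big(|\delta_k|+\sqrt{Q_0}\big).$$

First take $g=k=\mathrm{id}$, and multiply by $\phi_R^2$, where $\phi_R(v)=\phi(v/R)$ is a smooth cutoff. Since $\tau$ and $\Delta$ are square integrable and $H$ is bounded,
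$$\mathsf E[\phi_R^2Q_0]\le C+C\big(\mathsf E[\phi_R^2Q_0]\big)^{1/2}$$
uniformly in $R\ge1$. Hence $\mathsf EQ_0<\infty$. It follows that $\delta_k$ is square integrable and $\Theta$ is integrable for all tame $g,k$. Letting $R\to\infty$ proves (13). The same cutoffs give
$$\mathsf E[KV\cdot\delta_g]=\mathsf E\operatorname{tr}Kg(\tau).\tag{14}$$

*Bounding the three terms.* Suppose for now that $\omega$ and $s$ are smooth, and hence tame. Condition (5) then reads $u\omega'+s'^2\le m^2$.

Let $p_Y$ be the density of $Y$. The change of variables formula gives
$$\log p(V)-\log p_Y(\nabla\psi(\Xi))=\log\det(\nabla^2\psi\;\tau^{-1})\le\log\det(I+\nabla\Delta),$$
because $I+\nabla\Delta=(\nabla^2\psi+\eta I)\tau^{-1}$. The matrix $\omega(\tau)(I+\nabla\Delta)$ is similar to the product of the positive definite matrices $\nabla^2\psi+\eta I$ and $\tau^{-1}\omega(\tau)$. Its eigenvalues are therefore positive, and $\log x\le x-1$ yields
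$$\log\det(I+\nabla\Delta)\le\operatorname{tr}\ell(\omega(\tau))+\operatorname{tr}\big(\omega(\tau)\nabla\Delta\big).$$
Multiply by $\phi_R$, integrate by parts, and let $R\to\infty$. This gives
$$h(Y)-h(V)\le\mathsf E\operatorname{tr}\ell(\omega(\tau))+\mathsf E[\delta_\omega\cdot\Delta].\tag{15}$$

Next, $V+\Delta=\nabla\psi(\Xi)+\eta\Xi$ and $\mathsf E|\eta\Xi|^2\le\eta n$. By (14) and $\mathsf E|Y|^2=\mathsf E|V|^2+\mathsf E|X|^2$,
$$\mathsf E|X|^2\ge2\,\mathsf E\operatorname{tr}\tau+\mathsf E|\Delta|^2-O(\sqrt\eta).\tag{16}$$
Finally,
$$0\le\mathsf E|\delta_s-KV|^2=\mathsf E|\delta_s|^2-2\,\mathsf E\operatorname{tr}Ks(\tau)+\mathsf E|KV|^2.\tag{17}$$

Combining (15)–(17) and applying (13), we find that $u(h(Y)-h(V))-m^2\mathsf E|X|^2$ is at most
$$\mathsf E|KV|^2+\mathsf E\operatorname{tr}\big[\Lambda(\tau)+\theta(\tau)H-2Ks(\tau)\big]+\mathsf E\big[uQ(\omega,\mathrm{id})-m^2Q_0+Q(s,s)\big]+O(\sqrt\eta).$$

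The last expectation is nonpositive. Indeed, the weights $\tau_i\tau_j\tau_l^2\Gamma_{ijl}^2$ in (12) are nonnegative and symmetric in $i,j$. So the product $s[\tau_j,\tau_l]\,s[\tau_i,\tau_l]$ may be bounded by $s[\tau_j,\tau_l]^2$ under the sum. By Jensen's inequality,
$$u\,\omega[x,y]+s[x,y]^2\le m^2 .$$

For a general admissible pair, extend $\omega$ and $s$ by constants to $t<0$ and mollify. Condition (5) is preserved by Jensen's inequality, and the functions converge uniformly. Hence the bound holds for the given pair, with the $Q$ terms omitted. Since $\theta(\tau)\succeq0$ is a function of $V$, we may replace $H$ by $\hat H$. Taking the supremum over $\tau$ and letting $\eta\to0$ completes the proof. ∎

### B. Proof of Lemma 3

Let $\mathrm{MC}(\rho,V)$ be the maximum of $\mathsf E[\Xi\cdot V]$ over couplings with $\Xi\sim\rho$. We maximize
$$\Phi(\rho)=\mathrm{MC}(\rho,V)-\mathrm{MC}(\rho,Y)-D\big(\rho\,\|\,\mathcal N(0,I/\eta)\big).$$
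This follows the variational approach to moment measures in [20]. A related difference of maximal covariances appears in [21].

*Existence.* Since $\mathsf E[Y|V]=V$, any coupling of $\Xi$ with $V$ extends to a coupling with $Y$ of the same value. Hence
$$\mathrm{MC}(\rho,V)\le\mathrm{MC}(\rho,Y).\tag{18}$$
A maximizing sequence therefore has bounded relative entropy and bounded second moments. On such sequences both $\mathrm{MC}$ terms are weakly continuous, as one sees by truncating $V$ and $Y$. Relative entropy is lower semicontinuous. So a maximizing density $\rho$ exists.

*Full support.* Suppose that $\rho$ vanishes on a ball, and mix it with the uniform distribution on that ball, with weight $\varepsilon$. The relative entropy decreases by $\varepsilon\log(1/\varepsilon)+O(\varepsilon)$.

The old and new vectors can be coupled so that they differ only on an event $E$ of probability $\varepsilon$, with mean square difference $O(\varepsilon)$. Since $V$ and $Y$ have sub-Gaussian tails, their second moments on $E$ are $O(\varepsilon\log(1/\varepsilon))$ under any coupling. By the Cauchy–Schwarz inequality, each $\mathrm{MC}$ term changes by $O(\varepsilon\sqrt{\log(1/\varepsilon)})$. Thus $\Phi$ increases for small $\varepsilon$, a contradiction.

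It follows that the convex Brenier potentials $\varphi$ and $\psi$, from $\rho$ to the laws of $V$ and $Y$, are finite and locally Lipschitz on $\mathbb R^n$.

*First variation.* Let $\rho_t$ be the law of $\Xi_t=\Xi+t\chi(\Xi)$, where $\chi$ is smooth and compactly supported. Keeping the old coupling gives
$$\mathrm{MC}(\rho_t,V)\ge\mathrm{MC}(\rho,V)+t\,\mathsf E[\chi\cdot\nabla\varphi].$$
Young's inequality for $\psi$ gives
$$\mathrm{MC}(\rho_t,Y)\le\mathrm{MC}(\rho,Y)+\mathsf E[\psi(\Xi_t)-\psi(\Xi)].$$
Consequently,
$$\Phi(\rho_t)\ge\Phi(\rho)+t\,\mathsf E[\operatorname{div}\chi-\chi\cdot\nabla U]+o(t).$$
Both signs of $t$ are allowed, so $\nabla\rho=-\rho\nabla U$ weakly. After a constant is added to $\psi$, we have $\rho=e^{-U}$.

*Smoothness.* We use Theorem 1 of [22]. It states that if two densities on $\mathbb R^n$ are locally bounded away from zero and infinity and of class $C^{k,\alpha}_{\rm loc}$, then the Brenier map between them is a $C^{k+1,\alpha}_{\rm loc}$ diffeomorphism of $\mathbb R^n$. The densities of $V$ and $Y$ are smooth and positive, and $\rho$ is positive and locally Lipschitz. Repeated application shows that $\varphi$ and $\psi$ are smooth.

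*The moment of $\Xi$.* Integration by parts and (18) give
$$n=\mathsf E[\Xi\cdot\nabla U]=\mathrm{MC}(\rho,Y)-\mathrm{MC}(\rho,V)+\eta\,\mathsf E|\Xi|^2\ge\eta\,\mathsf E|\Xi|^2 .$$

*The moment of $\nabla^2\varphi$.* The estimate is of the type in [23], but $p$ need not be log-concave. Fix a unit vector $e$, and put
$$x=\nabla\varphi(\xi),\qquad x'=\nabla\varphi(\xi+te),\qquad\rho'=\rho(\xi+te),$$
$$\Omega=\log p\Big(\frac{x+x'}2\Big)-\frac{\log p(x)+\log p(x')}2 .$$
The map $\xi\mapsto(x+x')/2$ is injective. Changing variables and using the concavity of $\log\det$ gives $\int e^{\Omega}\sqrt{\rho\rho'}\le1$. Hence
$$\int\Omega\sqrt{\rho\rho'}\le1-\int\sqrt{\rho\rho'}=\frac12\int\big(\sqrt\rho-\sqrt{\rho'}\big)^2\le\frac{t^2}8\,\mathsf E|\nabla U|^2 .$$

Since $p\in\mathcal P$, the function $\log p(v)+|v|^2/4$ is bounded and its Hessian vanishes at infinity. The first property gives $\Omega\ge|x-x'|^2/32$ when $|x-x'|$ is large. The second gives the same bound for the remaining pairs with $|x|>R$, for a suitable $R$. The set $\{\xi:|x|\le R\}$ is compact, and $\Omega\ge-Ct^2$ on it. Dividing by $t^2$ and applying Fatou's lemma gives $\mathsf E|\nabla^2\varphi\,e|^2<\infty$. ∎

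### C. Proof of Lemma 2

Let $j_1=\mu/(\nu(3+\mu))$. Then $B'(j_1)=\theta_1$ and $1<1/j_1\le4\nu/\mu$. Define
$$E(t,j)=u\log(1+tj)-m^2(2t+t^2j)-B(j).$$
This equals $f(\kappa,L)-\lambda L$ with $\kappa=1/j$ and $L=2t+t^2j$. Hence $E(t,j)\le G$ for $j\in[j_1,1]$.

*An interval.* By concavity, the set
$$\mathcal I=\Big\{t>0:\ \frac{ut}{1+tj_1}-m^2t^2\ge\theta_1\Big\}$$
is a compact interval $[t_-,t_+]$ if it is nonempty. We show that it contains two particular points. Put $x=1+\mu/3$. Then $j_1\le u/(3\nu x)$, and $m^2\le u^2/(10\nu)$ by hypothesis.

First let $\hat t=(\theta_0+\theta_1)/u=\nu y/u$, where $y=(1+d+x)/2$. We have $y\le x\le2y-1$ and $y<1.2$. Thus $\hat tj_1\le1/3$, and
$$\frac{u\hat t}{1+\hat tj_1}-m^2\hat t^2\ge\nu\Big(\frac{3y}4-\frac{y^2}{10}\Big)>\nu\Big(y-\frac12\Big)\ge\theta_1 .$$
So $t_-<\hat t<t_+$.

Next let $\tilde t=\sqrt{\theta_1}/m$. We have $1/\tilde t\le u/(\nu\sqrt{5x})\le2u/(3\nu x)$. Hence $u/(1/\tilde t+j_1)\ge\nu x=2\theta_1$, and $\tilde t\in\mathcal I$.

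*The middle piece.* For $t\in\mathcal I$, let $j(t)$ maximize the strictly concave function $E(t,\cdot)$ on $[j_1,1]$. Set
$$\omega(t)=\frac1{1+tj(t)},\qquad s(t)=0 .$$
At $j=j(t)$ we have $\partial E/\partial j=\theta(t)-B'(j)$. At $j=j_1$ this partial derivative is nonnegative, by the definition of $\mathcal I$. Therefore $\theta(t)\ge B'(j(t))\ge\theta_1$, with $\theta(t)=B'(j(t))$ unless $j(t)=1$, and $\theta(t_\pm)=\theta_1$. Thus $j(t)$ attains the maximum defining $B^*(\theta(t))$, and
$$\Lambda(t)+B^*(\theta(t))=E(t,j(t))\le G.\tag{19}$$

Condition (5) says here that $\theta(t)/t=u\omega(t)-m^2t$ is nonincreasing. Let $t<t'$. If $j(t')\ge j(t)$, then $\omega(t')<\omega(t)$. If $j(t')<j(t)$, then $\theta(t')=B'(j(t'))<\theta(t)$. In both cases the condition holds.

The continuous function $\theta(t)+\theta_0-ut$ is positive at $t_-$ and negative at $t_+$. Let $t_1$ be a zero. Then
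$$\theta_0=ut_1\big(1-\omega(t_1)\big)+m^2t_1^2.\tag{20}$$
Hence $\theta(t_1)\ge\theta_1>\theta_0>m^2t_1^2$, whereas $\theta(t_+)=m^2\tilde t^2\le m^2t_+^2$. So there is $t_2\in(t_1,t_+]$ with $\theta(t_2)=m^2t_2^2$. We keep the middle piece only on $[t_1,t_2]$, where $\alpha(\theta)=0$ and the lemma follows from (19).

*The last piece.* For $t\ge t_2$, set $\omega(t)=\omega(t_2)$ and $s(t)=m(t-t_2)$. The function in (5) is constant. Since $u\omega(t_2)=2m^2t_2$, the function $\theta$ is constant too, while $\Lambda$ decreases. So the required inequalities persist.

*The first piece.* On $[0,t_1]$, let $\omega$ be affine with $\omega(0)=1$, and let $s(t)=\sqrt{\theta_0}\,(1-t/t_1)$. By (20), $u\omega'+s'^2=m^2$. This gives (5). It also shows that $\theta$ is affine on this interval, rising from $\theta_0$ to $\theta(t_1)\ge\theta_1$. In particular $\alpha(\theta(t))\le1-t/t_1$, which is the required bound on $s$.

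The function $B^*-F\circ\alpha$ is convex on $[\theta_0,\infty)$. Indeed, it is continuously differentiable, and $F\circ\alpha$ vanishes beyond $\theta_1$. On $[\theta_0,\theta_1]$, (6) gives
$$(F\circ\alpha)''\le\frac{c}{(\theta_1-\theta_0)^2}=\frac1{4\theta_1^2}\le(B^*)''.$$
Since $\Lambda$ is convex on $[0,t_1]$, so is $\Lambda(t)+B^*(\theta(t))-F(\alpha(\theta(t)))$. At $t_1$ it is at most $G$, by (19). At $t=0$, using $\gamma(1)^2=d/(1+d)$, it equals
$$\tfrac12\big(d-\log(1+d)\big)-\big(d-\tfrac12\log(1+d)\big)=-\frac{\nu}{2\zeta}\le G .$$
It is therefore at most $G$ on all of $[0,t_1]$. ∎
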